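\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\bx}{\mathbf x}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\pf}[1]{\medskip\noindent\emph{Proof of #1: }}
\newcommand{\epf}{\hfill$\square$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{When does a genealogy in a spatial continuum forget space?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the genealogy of a finite sample from a sequence of spatial
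$\Lambda$-Fleming-Viot processes on the two-dimensional torus, with arbitrary
intensities for the radii and impacts of reproduction events. We give an explicit
necessary and sufficient condition for the genealogy to become independent of the
sampling locations. Under this condition every limit point is a $\Lambda$-coalescent,
and convergence holds in total variation. Under mild further conditions the effective
population size is given by a one-dimensional variational problem. For the two-scale
model of Barton, Etheridge \& V\'eber~(2010) this settles the regimes which they left
open, including a critical one in which, contrary to what was expected, the limit is
Kingman's coalescent. For radii with a power law on a torus of side $L$, we find the
timescale $L^2/\sqrt{\log L}$ at the critical exponent.
\end{abstract}

\section{Introduction}

The coalescent of Kingman~(1982) was derived for a population with no structure, yet
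it often describes samples from a large habitat. If ancestral lineages cross the
habitat many times before they merge, geography survives only as a change of timescale,
the \emph{effective population size}. Cox~(1989) proved this for coalescing random
walks on a torus. Cox \& Durrett~(2002) and Z\"ahle et al.~(2005) treated the stepping
stone model, and Limic \& Sturm~(2006) and Heuer \& Sturm~(2013) allowed multiple
mergers within demes. Oliveira~(2013) obtained mean field behaviour for general
transitive reversible chains which mix much faster than they meet. In all these models,
lineages at different sites move independently.

This is not so in the spatial $\Lambda$-Fleming-Viot process, where reproduction
happens in randomly placed balls, and one event can move or merge lineages which are
far apart. Barton, Etheridge \& V\'eber~(2010), henceforth BEV, studied it on a torus
of side $L$ with two classes of events. Small events have radius of order one. Large
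events have radius of order $\psi_L=L^{\alpha+o(1)}$, and hit a given lineage at a rate
of order $1/\rho_L$. Their Theorems~3.3 and~3.7 give, according to the parameters,
convergence to Kingman's coalescent, to a $\Lambda$-coalescent (Pitman~1999,
Sagitov~1999), or to a spatial coalescent. Four cases were left open.
\begin{enumerate}
\item $\alpha<1$ and $\psi_L^2\log L/\rho_L\to b\in(0,\infty)$. Here BEV expected that
the coalescence time of two lineages would not be asymptotically exponential (their
Remark~6.8).
\item $\alpha<1$, $\psi_L^2\log L\ll\rho_L\ll\psi_L^4$ and $\rho_L=O(L^2\log L)$ (the
same remark).
\item $\psi_L\propto L$ and $L^2\ll\rho_L=O(L^2\log L)$, with an infinite total rate of
large events (their Remark~3.8).
\item $\alpha=1$, $\psi_L\ll L$ and $\rho_L=O(L^2\log L)$ (the end of their Section~3).
\end{enumerate}

Later work has taken other directions. Etheridge \& V\'eber~(2012) added recombination,
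several parents and closer sampling, assuming $\rho_L=O(\psi_L^2)$. Berestycki et
al.~(2013) and Cox \& Perkins~(2020) obtained scaling limits in Euclidean space.
Wirtz \& Guindon~(2021) approximated pair coalescence times on a rectangle, and saw in
simulations that the quasi-stationary law of two lineages is close to uniform.
Newman~(2026) treats discrete analogues on a finite graph, conditionally on the
pedigree. Resampling on all scales at once has been analysed on hierarchical groups by
Greven et al.~(2014) and Greven \& den Hollander~(2026). To our knowledge the four
cases above have remained open, and no criterion was known for general events on the
torus.

We drop the assumption that there are two scales. Our first aim is to determine exactly
which sequences of models have a non-spatial limiting genealogy. Our second is to
compute the effective population size. The four cases then follow from a single
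formula. The starting point is that the lineages, although dependent, form a
\emph{symmetric} Markov process when they are killed at their first merger. This lets
us use Dirichlet forms in place of local limit theorems and excursion estimates.

Several of the ideas that we combine with this observation are known. Deriving an
exponential law from a spectral gap and a quasi-stationary distribution follows Aldous
\& Brown~(1992). Proceeding one merger at a time, and checking that the survivors are
far apart, is the scheme of Cox~(1989) and BEV. Logarithmic test functions are
classical for planar walks. Our variational problem is the Dirichlet principle for a
Krein string, and it plays the part of the M\"obius recursion for the volatility in
Greven et al.~(2014).

Section~\ref{model} describes the model and Section~\ref{results} states the results.
Section~\ref{estimates} collects four estimates, which are proved in
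Appendix~\ref{app}. The criterion is established in Section~\ref{proof1}, the formula
for the timescale in Section~\ref{proof2}, and the applications in
Section~\ref{proof3}.

\section{The model}\label{model}

We rescale space so that the habitat is always $\T=\R^2/\Z^2$. Write $|x|$ for the
distance from $x$ to $0$, $B(x,r)$ for a closed ball in $\T$, and $V_r$ for its area. A
ball of radius $1/\sqrt2$ is the whole torus, so larger radii are replaced by
$1/\sqrt2$. Then $2r^2\le V_r\le\pi r^2$. We call a radius, or an event with that
radius, \emph{narrow} if $r\le1/2$ and \emph{wide} otherwise. For narrow radii
$V_r=\pi r^2$.

For each $L$, let $\zeta_L(dr,du)$ be a non-zero measure on
$(0,1/\sqrt2]\times(0,1]$. Throughout, we write
$$
v=uV_r
$$
for the fraction of the whole population replaced by an event of radius $r$ and impact
$u$. Our only standing assumption is $\int v\,d\zeta_L<\infty$ for each $L$, which is
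the condition under which BEV construct the process.

\begin{defn}
Events $(t,z,r,u)$ form a Poisson point process with intensity
$dt\otimes dz\otimes\zeta_L(dr,du)$, where time runs into the past. At each event,
every lineage in $B(z,r)$ is \emph{marked} independently with probability $u$. The
marked lineages merge into one, which is placed at a uniform point of $B(z,r)$. Under
$\prob_{\bx}$ the lineages start from $\bx=(x_1,\dots,x_n)\in\T^n$, and $\Pi^L(t)$ is
the ancestral partition of $\{1,\dots,n\}$ at time $t$.
\end{defn}

The construction is \emph{consistent}: the lineages of a subsample evolve by the same
rules. A single lineage is a compound Poisson process with L\'evy measure
$$
J(dy)=\Big(\int v\,q_r(y)\,d\zeta_L\Big)dy,\qquad
q_r(y)=\frac{\Leb(B(0,r)\cap B(y,r))}{V_r^2}.
$$
Here $q_r$ is the density of the difference of two independent uniform points of
$B(0,r)$. It is bounded by $1/V_r$ and vanishes outside $B(0,2r)$.

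Let $\tau$ be the time of the first merger and $I$ the set of lineages taking part in
it. Our timescale $m_L$ is the mean of $\tau$ for two lineages sampled independently
and uniformly. It is finite by Lemma~\ref{gap}. We also set
$$
\gamma_L=\int uV_r^2\,d\zeta_L,\qquad
\theta_L(dr,du)=\gamma_L^{-1}\,uV_r^2\,\zeta_L(dr,du).
$$
If all events are narrow, $\gamma_L/2\pi$ is the variance per unit time of each
coordinate of a lineage. The probability measure $\theta_L$ records which events are
responsible for this dispersal.

\section{The genealogy of a well-separated sample}\label{results}

We begin with a heuristic. A lineage forgets its starting point in a time of order
$1/\gamma_L$. Since planar motions do not hit points, two distant lineages can merge
within that time only through an event of macroscopic radius. Such mergers depend on
the locations unless the event covers almost all of $\T$. This suggests the condition
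\begin{equation}\label{C}
\lim_{L\to\infty}\int uV_r(1-V_r)\,d\theta_L=0 .
\end{equation}
We shall also use the stronger condition
\begin{equation}\label{Cplus}
\lim_{L\to\infty}\int uV_r\,d\theta_L=0,
\end{equation}
which is equivalent to (\ref{C}) when all events are narrow.

Let $\Gamma(d,n)$ be the set of $\bx\in\T^n$ with $|x_i-x_j|\ge d$ for all $i\ne j$,
and put
$$
k_L(a)=\int_{\{a<r\le1/2\}}u^2V_r\,d\zeta_L .
$$

\begin{defn}\label{adm}
A positive sequence $d_L\to0$ is \emph{admissible} if there is a positive sequence
$a_L\to0$ such that $k_L(a_L)=o(\gamma_L)$ and $\log d_L/\log a_L\to0$.
\end{defn}

Under (\ref{C}) we have $k_L(a)=o(\gamma_L)$ for each fixed $a>0$, so admissible
sequences exist by a diagonal argument. The set $\Gamma(d_L,n)$ eventually contains any
fixed configuration of distinct points, and it contains a uniform sample with
probability tending to one.

Recall that in the $\Lambda$-coalescent, when there are $n$ blocks, any given $k\ge2$
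of them merge at rate $\int v^{k-2}(1-v)^{n-k}\Lambda(dv)$. Let $\Lambda_L$ be the
image of the measure $m_Lv^2\zeta_L(dr,du)$ under $(r,u)\mapsto v$.

\begin{thm}\label{main}
$(a)$ Suppose that (\ref{C}) holds. Then $(\Lambda_L)$ is vaguely relatively compact on
$(0,1]$, and its limit points have mass at most one. Along any subsequence on which
$\Lambda_L\to\Lambda'$ vaguely, set
$$
\Lambda=\Lambda'+\big(1-\Lambda'((0,1])\big)\delta_0 .
$$
Then for every $n\ge2$ and every admissible $(d_L)$, the law of
$(\Pi^L(m_Lt))_{t\ge0}$ under $\prob_{\bx}$ converges in total variation to that of the
$\Lambda$-coalescent started from $n$ singletons, uniformly in $\bx\in\Gamma(d_L,n)$.

$(b)$ Conversely, suppose that there are numbers $\varpi_L>0$ and a probability law on
$(0,\infty)$ to which $\tau/\varpi_L$ converges in distribution under $\prob_{\bx}$ for
almost every $\bx\in\T^2$. Then (\ref{C}) holds.
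\end{thm}

It remains to find $m_L$. On the logarithmic scale $s=\log(1/r)$, one can picture the
separation of two lineages as a current along a wire, with the events of radius $r$
making a leak at the point $s$. For a finite measure $\mathsf k$ on $[0,\infty)$, the
conductance of such a wire is
\begin{equation}\label{string}
\cC(\mathsf k)=\inf\Big\{\int_0^\infty\Phi'(s)^2ds+\int\Phi^2\,d\mathsf k\ :\
\Phi\mbox{ locally absolutely continuous},\ \Phi(0)=1\Big\}.
\end{equation}
Let $\mathsf k_L$ be the image of $u\,\theta_L(dr,du)$ under $(r,u)\mapsto\log(1/r)$,
and write $\cC_L=\cC(\mathsf k_L)$.

\begin{thm}\label{size}
Suppose that (\ref{Cplus}) holds and that
\begin{equation}\label{imp}
\lim_{\eta\to0}\limsup_{L\to\infty}\theta_L(u<\eta)=0 .
\end{equation}
Then $\cC_L\to0$ and $m_L\sim1/(\gamma_L\cC_L)$.
\end{thm}

Condition (\ref{imp}) says that dispersal is not driven by events of vanishing impact.
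It is not needed in Theorem~\ref{main}.

We now specialise to the model of BEV. Fix $R<\infty$ and non-zero measures
$\zeta^s,\zeta^B$ on $(0,R]\times(0,1]$ which integrate $ur^2$. (In their notation,
$\zeta^\star=\mu^\star(dr)\nu_r^\star(du)$.) Let $\psi_L\to\infty$ with $\psi_L=O(L)$,
and let $\rho_L\in(0,\infty]$. Once their torus is shrunk to $\T$, $\zeta_L$ is the sum
of the image of $L^2\zeta^s$ under $r\mapsto r/L$ and the image of
$L^2(\rho_L\psi_L^2)^{-1}\zeta^B$ under $r\mapsto\psi_Lr/L$. For $\star\in\{s,B\}$ set
$$
\sigma_\star^2=\frac\pi2\int ur^4\,d\zeta^\star,\qquad
\kappa_L=\frac{L^2}{\rho_L\psi_L^2}\int(uV_{\psi_Lr/L})^2\,d\zeta^B .
$$

\begin{thm}\label{two}
Suppose that $L/\psi_L+\rho_L/L^2\to\infty$. Then (\ref{Cplus}) holds and
\begin{equation}\label{formula}
m_L\sim\frac{L^2\log^+(L/\psi_L)}{2\pi(\sigma_s^2+\sigma_B^2\psi_L^2/\rho_L)}
+\Big(\kappa_L+\frac{2\pi\sigma_s^2}{L^2\log\psi_L}\Big)^{-1}.
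\end{equation}
The convergence in Theorem~\ref{main}$(a)$ holds along the full sequence in the
following cases.

$(a)$ If $\psi_L/L\to0$, then $\Lambda=\delta_0$, whatever the sequence $(\rho_L)$.

$(b)$ If $\psi_L/L\to c>0$ and $2\pi\sigma_s^2\rho_L/(L^2\log L)\to\beta\in[0,\infty]$,
then $\Lambda$ is the probability measure proportional to $\Lambda_c+\beta\delta_0$,
where $\Lambda_c$ is the image of $c^{-2}(uV_{cr})^2\zeta^B$ under
$(r,u)\mapsto uV_{cr}$. For $\beta=\infty$ this means $\Lambda=\delta_0$.

A sequence $d_L\to0$ is admissible if $\psi_L/L\to0$ and
$\log d_L=o(\log(L/\psi_L))$, and also if $\rho_L/L^2\to\infty$ and
$\log d_L=o(\log L)$.
\end{thm}

With $d_L=1/\log L$ we recover Theorems~3.3 and~3.7$(b,c)$ of BEV, now in total
variation. Part $(a)$ settles cases 1, 2 and 4 of the introduction, and part $(b)$
settles case~3.

\begin{remark}
Let $\log\psi_L/\log L\to\alpha\in(0,1)$ and $\psi_L^2\log L/\rho_L\to b\in[0,\infty)$.
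The limit is then Kingman's coalescent, with
$$
m_L\sim\Big(\frac{1-\alpha}{2\pi\sigma_s^2}
+\frac{\alpha}{2\pi\sigma_s^2+\alpha b\,\pi^2\int u^2r^4d\zeta^B}\Big)L^2\log L .
$$
In particular the coalescence time is asymptotically exponential in the critical case
$b>0$. The values $b=0$ and $b\to\infty$ give two of the timescales found by BEV.
\end{remark}

Our last result concerns a model with no separation of scales.

\begin{cor}\label{power}
On the torus of side $L$, let events have a fixed impact $u$ and fall with intensity
$dt\otimes dz\otimes r^{-3-\chi}\mathbf 1_{[1,L/2]}(r)dr$, where $\chi>0$. If $\chi<2$,
then (\ref{C}) fails. If $\chi\ge2$, then Theorem~\ref{main}$(a)$ holds with
$\Lambda=\delta_0$, and
$$
m_L\sim\frac{L^2}{\pi^2u^{3/2}\sqrt{\log L}}\quad\mbox{if }\chi=2,\qquad
m_L\sim\frac{(\chi-2)L^2\log L}{\pi^2u}\quad\mbox{if }\chi>2 .
$$
\end{cor}

\begin{remark}
We do not describe the spatial limits which can arise when (\ref{C}) fails.
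Theorem~3.7$(a)$ of BEV, where $\psi_L\propto L$ and $\rho_L=O(L^2)$, is a result of
that kind.
\end{remark}

\section{Some estimates for the killed lineages}\label{estimates}

From now on we usually omit the index $L$. The letters $c,C$ denote positive absolute
constants, and $c_n,C_n$ may depend on $n$. Inner products, norms and variances refer
to Lebesgue measure. Nothing in this section requires (\ref{C}).

Let $\xi(t)\in\T^n$ be the vector of positions of $n\ge2$ lineages, killed at time
$\tau$. For an event $(z,r,u)$, put $p_i=u\mathbf 1_{B(z,r)}(x_i)$ and let $N$ be the
number of marked lineages. From $\bx$, the process is killed at rate
$K_n(\bx)=\int d\zeta\int dz\,\prob[N\ge2]$, and its $i$th coordinate jumps to $y$ with
rate density
\begin{equation}\label{kernel}
j_i(\bx,y)=\int d\zeta\int dz\ \frac u{V_r}\,
\mathbf 1_{B(z,r)}(x_i)\mathbf 1_{B(z,r)}(y)\prod_{l\ne i}(1-p_l).
\end{equation}
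This is unchanged when $x_i$ and $y$ are exchanged. The total rates are bounded, so the
generator is $-H_n$ for a bounded self-adjoint operator $H_n$ on $L^2(\T^n)$. Its
quadratic form is
$$
\cE_n(f)=\frac12\sum_i\iint j_i(\bx,y)\big(f(\bx^{i,y})-f(\bx)\big)^2dy\,d\bx
+\int K_nf^2,
$$
where $\bx^{i,y}$ is $\bx$ with $x_i$ replaced by $y$. Deleting the product in
(\ref{kernel}) gives the jump kernel of $n$ independent lineages. We call the
difference between the two kernels the kernel of \emph{suppressed} jumps.

For $n=2$, the separation $X=\xi_1-\xi_2$ is itself a symmetric killed Markov process,
whose law from $x\in\T$ we denote by $\prob_x$. Its operator and form are the
restrictions of $H_2$ and $\cE_2$ to functions of $x_1-x_2$. We write them as
\begin{equation}\label{pair}
H=H^\circ+K,\qquad\cE(f)=\cE^\circ(f)+\int Kf^2,\qquad
K=\int v^2q_r\,d\zeta=\gamma\int u\,q_r\,d\theta .
\end{equation}
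The jump kernel of $X$ is $2J$ less the suppressed jumps. The suppressed jumps due to
events of type $(r,u)$ have rate $2v^2q_r(x)\,\zeta(dr,du)$, and they start and end in
$B(0,2r)$.

For $k\in\Z^2$, let $\phi(k)=\int(1-\cos2\pi k\cdot y)J(dy)$.

\begin{lemma}\label{gap}
We have $\phi(k)\ge c\int v\min(1,r^2|k|^2)\,d\zeta$. For $f\in L^2(\T^n)$,
$$
c\,\gamma\,\Var(f)\le\sum_{k_1,\dots,k_n}\Big(\sum_i\phi(k_i)\Big)
|\hat f(k_1,\dots,k_n)|^2\le2n\,\cE_n(f).
$$
Moreover $H_2$ is invertible and
$m=\langle1,H_2^{-1}1\rangle=\langle1,H^{-1}1\rangle<\infty$.
\end{lemma}

\begin{lemma}\label{mix}
For all $\bx\in\T^n$ and $t\ge0$,
$$
\big\|\prob_{\bx}[\xi(t)\in\cdot\,;\tau>t]-\Leb\big\|_{TV}
\le C_n\big(e^{-c\gamma t}+\prob_{\bx}[\tau\le t]\big).
$$
\end{lemma}

The next lemma expresses the fact that points are polar, uniformly in $\zeta$.

\begin{lemma}\label{polar}
Let $0<a\le1/2$ and $x\ne0$. Under $\prob_x$, the probability that by time $t$ either
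$X$ has entered $B(0,2a)$, or a narrow event has merged the two lineages, is at most
$$
C\,\frac{\log(2/|x|)+\gamma t}{\log(1/a)}+C\,t\,k_L(a).
$$
\end{lemma}

Finally, symmetry controls the rest of the sample at the moment of a merger.

\begin{lemma}\label{others}
Start $n$ lineages from Lebesgue measure, and let $\delta>0$.

$(a)$ The probability that $|I|\ge3$ and that the event at time $\tau$ has $v<\delta$
is at most $C_n\delta$.

$(b)$ The probability that two of the lineages present just after $\tau$ are within
distance $\delta$ is at most $C_n\delta^2$.
\end{lemma}

\section{Proof of Theorem~\ref{main}}\label{proof1}

\subsection{The first merger}

Given an admissible $(d_L)$, with $(a_L)$ as in Definition~\ref{adm}, set
$d'_L=\exp(-\sqrt{\log d_L\log a_L})$. Then $(d_L')$ is admissible, $d'_L\ge a_L$ for
large $L$, and $\log d_L/\log d'_L\to0$.

\begin{propn}\label{first}
Assume (\ref{C}). Every subsequence has a further subsequence along which the following
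holds. The measures $\Lambda_L$ converge vaguely to some $\Lambda'$ of mass at most
one. There are finite constants $\ell_{n,k}\ge0$, $2\le k\le n$, with
$\ell_n=\sum_k\binom nk\ell_{n,k}>0$ and
\begin{equation}\label{rates}
\ell_{2,2}=1,\qquad\ell_{n,k}=\int v^{k-2}(1-v)^{n-k}\Lambda'(dv)\quad(k\ge3),
\end{equation}
such that for every $n$ and every admissible $(d_L)$, uniformly in
$\bx\in\Gamma(d_L,n)$:

$(i)$ the law of $(\tau/m,I)$ converges in total variation to
$\ell_{n,|I|}e^{-\ell_nt}dt$;

$(ii)$ with probability tending to one, the lineages present just after $\tau$ are at
pairwise distances at least $d'_L$.
\end{propn}

\pf{Proposition~\ref{first}}
Apply Lemma~\ref{polar} with $a=d'_L$ to each pair of lineages. By consistency, for
each fixed $T$ and uniformly in $\bx\in\Gamma(d_L,n)$,
\begin{equation}\label{early}
\prob_{\bx}\left[\begin{array}{c}
\mbox{by time $T/\gamma$, $\xi$ has visited the complement of $\Gamma(d_L',n)$}\\
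\mbox{or has been killed by a narrow event}\end{array}\right]\to0 .
\end{equation}
We may assume that $\int v\,d\theta$ converges, and we distinguish two cases.

\medskip\noindent\textbf{Case 1: the limit is zero.}
Wide events merge a given pair at rate at most
$\int_{\rm wide}u^2V_r\,d\zeta=o(\gamma)$. With (\ref{early}), this gives
$\sup_{\Gamma(d_L,n)}\prob_{\bx}[\tau\le T/\gamma]\to0$ for every $T$. Taking $n=2$
shows that
\begin{equation}\label{sep}
\gamma m\to\infty .
\end{equation}
We can therefore choose $t_L$ such that $\gamma t_L\to\infty$, $t_L=o(m)$ and
$\sup_{\Gamma(d_L,n)}\prob_{\bx}[\tau\le t_L]\to0$. By Lemma~\ref{mix},
\begin{equation}\label{unif}
\sup_{\bx\in\Gamma(d_L,n)}
\big\|\prob_{\bx}[\xi(t_L)\in\cdot\,;\tau>t_L]-\Leb\big\|_{TV}\to0 .
\end{equation}

Let $\lambda_n$ be the bottom of the spectrum of $H_n$, and suppose for the moment that
$\lambda_n=o(\gamma)$. By Lemma~\ref{gap}, $\cE_n(f)\ge c_n\gamma\Var(f)$. The spectral
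subspace of $[0,c_n\gamma)$ thus contains no non-zero function orthogonal to the
constants, and so it has dimension one for large $L$. Hence $\lambda_n$ is a simple
eigenvalue. Since $\cE_n(|f|)\le\cE_n(f)$, we can take its eigenfunction $h_n$ to be a
probability density. By simplicity, $h_n$ is invariant under permutations of the
coordinates. From $c_n\gamma\Var(h_n)\le\lambda_n(1+\Var(h_n))$ we obtain
\begin{equation}\label{flat}
\|h_n-1\|_2\to0 .
\end{equation}
Started from $h_n$, the killed process has density $e^{-\lambda_nt}h_n$ at time $t$. So
under $\prob_{h_n}$ the time $\tau$ is exactly exponential with rate $\lambda_n$, and
it is independent of $I$.

We now check the supposition. For $n=2$, we have
$m=\langle1,H_2^{-1}1\rangle\le1/\lambda_2$, so $\lambda_2=o(\gamma)$ by (\ref{sep}).
The spectral decomposition then gives $m=\lambda_2^{-1}\|h_2\|_2^{-2}+O(1/\gamma)$,
whence $m\lambda_2\to1$. For general $n$ and fixed $s>0$, a union bound over pairs
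yields
$$
e^{-\lambda_nms}\ge\langle1,e^{-msH_n}1\rangle=\prob_{\Leb}[\tau>ms]
\ge1-\binom n2s-o(1).
$$
Taking $s=n^{-2}$ shows that $m\lambda_n$ is bounded, so that $\lambda_n=o(\gamma)$.
Also $\liminf m\lambda_n\ge1$, because $\tau$ is at most the coalescence time of a
given pair.

By a diagonal extraction we may assume that all the limits
$$
\ell_{n,k}=\lim m\lambda_n\,\prob_{h_n}\big[I=\{1,\dots,k\}\big]
$$
exist. Then $\ell_{2,2}=1$ and $\ell_n=\lim m\lambda_n\ge1$. A shift by $t_L=o(m)$
changes the exponential law of rate $\lambda_n$ by $o(1)$ in total variation. Thus
$(i)$ follows from (\ref{unif}), (\ref{flat}) and the Markov property at $t_L$.
Likewise, $(ii)$ follows from (\ref{unif}) and Lemma~\ref{others}$(b)$.

It remains to identify the rates. Let $v_\tau$ be the value of $v$ for the event at
time $\tau$. For $\delta>0$,
\begin{align}
m\lambda_n\prob_{h_n}\big[I=\{1,\dots,k\};v_\tau\ge\delta\big]
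&=m\int_{\{v\ge\delta\}}d\zeta\int dz\int h_n(\bx)
\prod_{i\le k}p_i\prod_{i>k}(1-p_i)\,d\bx\nonumber\\
&=\int_{[\delta,1]}\Big(v^{k-2}(1-v)^{n-k}
+O\big(\delta^{-2}\|h_n-1\|_1\big)\Big)\Lambda_L(dv).\label{flux}
\end{align}
For $n=k=2$ this gives $\limsup\Lambda_L([\delta,1])\le1$ for every $\delta$. We may
therefore assume that $\Lambda_L\to\Lambda'$ vaguely, with $\Lambda'$ of mass at most
one. For $k\ge3$, Lemma~\ref{others}$(a)$ and (\ref{flat}) show that the event
$\{v_\tau<\delta\}$ contributes at most $C_n\delta$ to $\ell_{n,k}$. In (\ref{flux}),
let $L\to\infty$ and then $\delta\to0$, avoiding the atoms of $\Lambda'$. This proves
(\ref{rates}).

\medskip\noindent\textbf{Case 2: the limit is positive.}
Condition (\ref{C}) gives
\begin{equation}\label{wide}
\int_{\rm narrow}u^2V_r^3\,d\zeta=o(\gamma),\qquad
\int_{\rm wide}u^2(1-V_r)\,d\zeta=o(\gamma).
\end{equation}
Set $w_{n,k}=\int_{\rm wide}v^k(1-v)^{n-k}d\zeta$ and $w_n=\sum_{k\ge2}\binom nkw_{n,k}$,
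so that $w_2\le w_n\le\binom n2w_2$. By (\ref{wide}),
$w_2=\gamma\int v\,d\theta+o(\gamma)$, which is of exact order $\gamma$.

Whatever the positions of the $n$ lineages, the centres $z$ for which $B(z,r)$ misses
one of them have measure at most $n(1-V_r)$. For $k\ge2$ we also have
$$
|u^k(1-u)^{n-k}-v^k(1-v)^{n-k}|\le nu^2(1-V_r).
$$
Hence, by (\ref{wide}), wide events merge exactly a given set of $k$ lineages at rate
$w_{n,k}+o(\gamma)$, uniformly in the positions.

Write $S(t)=\prob_{\bx}[\tau>t]$. By (\ref{early}), the law of $(\tau,I)$ restricted to
$\{\tau\le T/\gamma\}$ is within $o(1)$ of $w_{n,|I|}S(t)dt$ in total variation. In
particular $S(t)=1-w_n\int_0^tS+o(1)$ uniformly on $[0,T/\gamma]$, and Gronwall's lemma
gives $S(t)=e^{-w_nt}+o(1)$ there. As $T$ is arbitrary, the law of $(\tau,I)$ is within
$o(1)$ of $w_{n,|I|}e^{-w_nt}dt$.

For $n=2$ the killing rate is everywhere at least $w_2-o(\gamma)$, so $w_2\tau$ is
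uniformly integrable and $mw_2\to1$. The wide events therefore give $\Lambda_L$ a mass
tending to one. The narrow ones give $[\delta,1]$ a mass at most
$m\delta^{-1}\int_{\rm narrow}u^2V_r^3d\zeta\to0$. Extract a subsequence along which
$\Lambda_L$ and all the $mw_{n,k}$ converge, and let $\ell_{n,k}=\lim mw_{n,k}$. Then
$(i)$ holds. So does (\ref{rates}), because its integrand vanishes at $v=0$.

For $(ii)$, by (\ref{early}) and the tightness of $\gamma\tau$, with high probability
the merger is due to a wide event and the lineages outside $I$ are at least $d'_L$
apart. After a wide event, the position of the merged lineage has conditional density
at most $4/\pi$. It falls within $d'_L$ of another lineage with probability at most
$4n(d'_L)^2$.\epf

\subsection{Convergence to the $\Lambda$-coalescent}

\pf{Theorem~\ref{main}$(a)$}
The statements about $(\Lambda_L)$ are contained in Proposition~\ref{first}, and it
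suffices to prove convergence along the subsequences which that proposition provides.
Let $\Pi$ be the Markov chain on partitions in which, when there are $n$ blocks, any
given $k$ of them merge at rate $\ell_{n,k}$.

We claim that $\Pi^L(m\,\cdot)$ converges to $\Pi$ in total variation, uniformly on
$\Gamma(d_L,n)$, for every admissible $(d_L)$. This is trivial for $n=1$. For larger
$n$, the time and outcome of the first merger converge by $(i)$. By $(ii)$, with
probability tending to one the process then restarts with fewer lineages, at distances
at least $d'_L$. The strong Markov property and the induction hypothesis, applied to
$(d'_L)$, prove the claim.

By consistency and the case $n=2$, the time at which $1$ and $2$ first share a block of
$\Pi$ is exponential with rate one. Differentiating its distribution function at zero,
for a sample of size $n$, gives
$$
\sum_{k=2}^n\binom{n-2}{k-2}\ell_{n,k}=1 .
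$$
The rates of the $\Lambda$-coalescent satisfy the same identity, because $\Lambda$ is a
probability measure. They agree with $\ell_{n,k}$ for $k\ge3$ by (\ref{rates}), and
hence also for $k=2$. So $\Pi$ is the $\Lambda$-coalescent.\epf

\subsection{Necessity of the condition}

\pf{Theorem~\ref{main}$(b)$}
Let $f(x)=1-\E_x[e^{-\tau/\varpi}]$. By assumption and bounded convergence, $f$ tends
in $L^1(\T)$ to a constant $p\in(0,1)$. The resolvent equation reads
\begin{equation}\label{res}
H^\circ f+Kf=(1-f)/\varpi .
\end{equation}
Integrating it gives $(1-p+o(1))/\varpi\le\int K\le\gamma$, so $1/\varpi=O(\gamma)$.

Let $g(x)=\cos(2\pi k_0\cdot x)$, where $k_0=(1,0)$. We claim that
$\|H^\circ g\|_\infty\le C\gamma$. The kernel $2J$ contributes at most
$2\phi(k_0)\le C\int vr^2d\zeta\le C\gamma$. The suppressed jumps of type $(r,u)$ have
rate at most $2v\,\zeta(dr,du)$ and stay in $B(0,2r)$, on which $g$ varies by at most
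$Cr^2$. They too contribute at most $C\gamma$.

By symmetry, $\langle H^\circ f,g\rangle=\langle f-p,H^\circ g\rangle=o(\gamma)$. Also
$\langle1-f,g\rangle\to0$. Testing (\ref{res}) against $g$ and using (\ref{pair}), we
find
$$
\int u\,\langle fg,q_r\rangle\,d\theta\to0 .
$$
Fix $\delta\in(0,1/8)$. For $r<\delta$ the integrand is non-negative, since $g\ge0$ on
$B(0,1/4)$. Uniformly in $r\ge\delta$,
$$
\langle fg,q_r\rangle\to p\,\langle g,q_r\rangle
=p\Big(\frac1{V_r}\int_{B(0,r)}g\Big)^2 .
$$
The last integral equals
$\int_{-1/2}^{1/2}\min\{1,2\sqrt{(r^2-t^2)_+}\}\cos(2\pi t)\,dt$. It is continuous in
$r$. It is positive for $0<r<1/\sqrt2$, because the first factor is then non-increasing
in $|t|$ and not constant. Consequently
$\int_{\{\delta\le r\le1/\sqrt2-\delta\}}u\,d\theta\to0$ for every small $\delta$.
Since $V_r(1-V_r)$ tends to zero at both ends of $(0,1/\sqrt2)$, this is (\ref{C}).\epf

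\section{Proof of Theorem~\ref{size}}\label{proof2}

Since $m=\langle1,H^{-1}1\rangle$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{var}
\frac1m=\min\Big\{\cE(f):\int f=1\Big\}.
\end{equation}
The minimiser is $f(x)=\E_x[\tau]/m\ge0$. The form of the difference of two independent
lineages is
$$
\cD(f)=\int\|f(\cdot+y)-f\|_2^2\,J(dy)=2\sum_k\phi(k)|\hat f(k)|^2 .
$$
We have $\cE^\circ\le\cD\le4\cE$, the second inequality coming from Lemma~\ref{gap}.

Replacing $\Phi$ by the positive part of its running minimum, we may restrict
(\ref{string}) to non-increasing functions with values in $[0,1]$. The choice
$\Phi(s)=(1-s/S)_+$ gives $\cC_L\le1/S+\int_{\{r>e^{-S}\}}u\,d\theta$ for each $S$, so
$\cC_L\to0$ by (\ref{Cplus}). Note also that (\ref{Cplus}) and (\ref{imp}) imply that
$r\to0$ in $\theta$-probability.

\subsection{A lower bound for the coalescence time}

Choose a non-increasing $\Phi$ with values in $[0,1]$ whose energy in (\ref{string}) is
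$(1+o(1))\cC_L$. Put $f(x)=\Phi(\log(2/|x|))$. Then
$\|\nabla f\|_2^2\le2\pi\int\Phi'^2$. As $1-\Phi(s)\le(s\int\Phi'^2)^{1/2}$, we have
$\int f\to1$.

We use the inequality $\|f(\cdot+y)-f\|_2\le\|y\cdot\nabla f\|_2$. For narrow $r$,
$q_r$ is the projection of a planar law with covariance
$(r^2/2)\mathrm{Id}=(V_r/2\pi)\mathrm{Id}$. Therefore
$$
\int\|f(\cdot+y)-f\|_2^2\,q_r(y)\,dy\le V_r\int\Phi'^2 .
$$
For wide $r$ the same holds with an extra factor $C$. Thus
$\cD(f)\le\gamma(1+C\theta(r>1/2))\int\Phi'^2$. On the support of $q_r$ we have
$f\le\Phi(\log(1/r))$, so $\int Kf^2\le\gamma\int\Phi^2d\mathsf k_L$. By (\ref{var}),
$$
1/m\le(1+o(1))\,\gamma\,\cC_L .
$$

\subsection{An upper bound for the coalescence time}

Now let $f$ be the minimiser in (\ref{var}). We shall turn it into a competitor in
(\ref{string}). Under (\ref{Cplus}) we have (\ref{sep}), so $\cE(f)=o(\gamma)$, and
$\|f-1\|_2\to0$ by Lemma~\ref{gap}. Set $w(r)=\langle f,q_r\rangle$. By Jensen's
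inequality and the bound $\|q_r\|_2^2\le1/V_r$,
\begin{equation}\label{jensen}
\cE(f)\ge\cE^\circ(f)+\gamma\int u\,w(r)^2d\theta,\qquad
|w(r)-1|\le V_r^{-1/2}\|f-1\|_2 .
\end{equation}
Fix $\e\in(0,1/2)$. Choose $a$, depending on $L$, with $\theta(r\le a)\ge1-\e$ and
$\theta(r\ge a)\ge\e$. Then $a\to0$.

\medskip\noindent\textbf{Step 1: from jumps to gradients.}
Let $J_a$ be the part of $J$ due to events with $r\le a$. We regard it as an isotropic
measure on the planar disc of radius $2a$. Its second moment in each direction is
$$
\sigma^2=\gamma\,\theta(r\le a)/2\pi\ge(1-\e)\gamma/2\pi .
$$
Define
$$
\omega(x)=\frac1{\pi\sigma^2}\int\log^+\frac{|y|}{|x|}\,J_a(dy),\qquad F=\omega*f .
$$
Then $\omega$ is a radial probability density supported in $B(0,2a)$, and
$\sigma^2\Delta\omega=2(J_a-J_a(\R^2)\delta_0)$. We claim that
\begin{equation}\label{grad}
\nabla F(x)=\frac1{\sigma^2}\int J_a(dy)\,y\int_0^1
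\big[f(x+(1-t)y)-f(x-ty)\big]dt .
\end{equation}
Indeed, at frequency $p\in2\pi\Z^2$ the right-hand side has the Fourier multiplier
$$
\frac{2i}{\sigma^2}\int y\,\frac{1-\cos p\cdot y}{p\cdot y}\,J_a(dy).
$$
By isotropy this vector is parallel to $p$. Its scalar product with $p$ is
$2i\sigma^{-2}\int(1-\cos p\cdot y)J_a(dy)=i|p|^2\hat\omega(p)$. So it equals
$ip\,\hat\omega(p)$, which proves (\ref{grad}).

Take the scalar product of (\ref{grad}) with the unit vector in the direction of
$\nabla F(x)$, and apply the Cauchy--Schwarz inequality. This gives
$$
\sigma^2|\nabla F(x)|^2\le\int J_a(dy)\int_0^1\big[f(x+(1-t)y)-f(x-ty)\big]^2dt .
$$
If $|x|>4a$ then $|x-ty|>2a$, and from such a point no jump with $r\le a$ is
suppressed. Hence
\begin{equation}\label{local}
\sigma^2\int_{|x|>4a}|\nabla F|^2
\le\int_{|x|>2a}\int\big(f(x+y)-f(x)\big)^2J_a(dy)\,dx\le\cE^\circ(f).
\end{equation}

\medskip\noindent\textbf{Step 2: radial averages.}
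For $r\le1/4$ we have $q_r=r^{-2}q(\cdot/r)$, where $q$ is a continuous planar density
which is positive exactly on $\{|x|<2\}$. Choose a smooth radial probability density
$\nu\le(1+\e/2)q$ with compact support in $\{0<|x|<2\}$. By uniform continuity there is
$M=M(\e)>1$ such that $\nu$ is supported in $\{|x|>4/M\}$, and
$\nu(x')\le(1+\e)q(x)$ whenever $|x-x'|\le2/M$.

For $Ma\le r\le1/4$, put $\nu_r=r^{-2}\nu(\cdot/r)$ and
$$
\varphi(r)=\int F(rx)\nu(x)\,dx=\langle f,\omega*\nu_r\rangle .
$$
Our choice of $M$ gives $\omega*\nu_r\le(1+\e)q_r$. Since $f\ge0$ and
$\|f-1\|_2\to0$,
\begin{equation}\label{phiw}
0\le\varphi(r)\le(1+\e)w(r),\qquad\varphi(1/4)\to1 .
\end{equation}
By Jensen's inequality, $\varphi'(r)^2\le\int|x|^2|\nabla F(rx)|^2\nu(x)dx$. Multiply
by $r$, integrate, and substitute $r|x|$ for $r$. As $\nu$ is radial and $\nu_r$ is
supported in $\{4a<|x|<1/2\}$, we obtain from (\ref{local})
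\begin{equation}\label{energy}
\int_{Ma}^{1/4}r\varphi'(r)^2dr\le\frac1{2\pi}\int_{|x|>4a}|\nabla F|^2
\le\frac{\cE^\circ(f)}{(1-\e)\gamma}.
\end{equation}

\medskip\noindent\textbf{Step 3: a radius at which $\varphi$ is small.}
By (\ref{imp}) there is $\eta>0$ such that $\theta(r\ge a,u\ge\eta)\ge\e/2$ for large
$L$. By (\ref{jensen}), $\int uw^2d\theta\to0$. So there are radii $r_0\ge a$,
depending on $L$, with $w(r_0)\to0$. The second part of (\ref{jensen}) forces
$r_0\to0$. Put $b=Mr_0$.

Lemma~\ref{gap}, restricted to events with $r\le r_0$, gives
$\phi(k)\ge c\gamma\min(|k|^2,r_0^{-2})$. For $|k|\le1/r_0$ we use
$|\hat q_b(k)-\hat q_{r_0}(k)|\le Cb|k|$. For the other $k$ we use Parseval's identity
and $\|q_b-q_{r_0}\|_2^2\le Cr_0^{-2}$. Together these yield
$$
|w(b)-w(r_0)|^2\le\cD(f)\sum_{k\ne0}\frac{|\hat q_b(k)-\hat q_{r_0}(k)|^2}{2\phi(k)}
\le\frac{CM^2\,\cE(f)}\gamma\to0 .
$$
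Thus $w(b)\to0$, and $\varphi(b)\to0$ by (\ref{phiw}).

\medskip\noindent\textbf{Step 4: conclusion.}
Define $\Phi(\log(1/r))$ to be $0$ for $r\le b$, $1$ for $r\ge1/4$, and
$$
\frac{(\varphi(r)-\varphi(b))_+}{\varphi(1/4)-\varphi(b)}
\qquad\mbox{for }b\le r\le1/4 .
$$
By (\ref{phiw}) and the second part of (\ref{jensen}),
$\Phi(\log(1/r))\le(1+\e+o(1))w(r)$ uniformly in $r$. By (\ref{energy}),
$\gamma\int\Phi'^2\le(1+o(1))\cE^\circ(f)/(1-\e)$. The first part of (\ref{jensen}) now
gives
$$
\gamma\,\cC_L\le(1+o(1))\frac{(1+\e)^2}{1-\e}\,\cE(f)
=(1+o(1))\frac{(1+\e)^2}{1-\e}\cdot\frac1m .
$$
Letting $\e\to0$ completes the proof of Theorem~\ref{size}.\epf

\section{Proofs of Theorem~\ref{two} and Corollary~\ref{power}}\label{proof3}

Because (\ref{string}) may be restricted to non-increasing, non-negative functions,
$\cC(\mathsf k)$ can only decrease when mass is removed or moved to the right. We also
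have $\cC((1-\e)\mathsf k)\ge(1-\e)\cC(\mathsf k)$. For $s_1<s_2$, minimising over
piecewise linear functions gives
\begin{equation}\label{ladder}
\frac1{\cC(k_1\delta_{s_1}+k_2\delta_{s_2})}
=s_1+\Big(k_1+\frac1{s_2-s_1+1/k_2}\Big)^{-1}.
\end{equation}

\pf{Theorem~\ref{two}}
Implied constants may now depend on $\zeta^s$, $\zeta^B$, $R$ and $\sup\psi_L/L$. Write
$\gamma=\gamma^s+\gamma^B$ for the contributions of the two classes of events. For
large $L$, $\gamma^s=2\pi\sigma_s^2/L^2$. Uniformly in $r\le R$ we have
$V_{\psi r/L}\asymp(\psi r/L)^2$, so $\gamma^B\asymp\psi^2/(\rho L^2)$. More precisely,
$\gamma^B=2\pi\sigma_B^2\psi^2/(\rho L^2)$ if $\psi R/L\le1/2$. Along indices for which
$\psi R/L>1/2$, our assumption gives $\psi^2/\rho\to0$. In all cases, therefore,
\begin{equation}\label{gam}
\gamma\sim2\pi L^{-2}(\sigma_s^2+\sigma_B^2\psi^2/\rho).
\end{equation}
Condition (\ref{Cplus}) holds because
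$$
\int v\,d\theta=O\Big(\frac1{L^2}
+\frac{\psi^2}{L^2}\min\Big\{1,\frac{\psi^2}\rho\Big\}\Big)\to0 .
$$
In terms of the unscaled radii, $\theta$ is a mixture of two probability measures, each
bounded by a constant multiple of a fixed finite measure $ur^4\zeta^\star$. This gives
(\ref{imp}), so Theorem~\ref{size} applies.

The two parts of $\mathsf k_L$ have masses $k^B=\kappa_L/\gamma\asymp\gamma^B/\gamma$
and $k^s\asymp\gamma^s/\gamma$. Put $s_B=\log^+(L/\psi)$ and $s_s=\log L$. By the same
domination, for each $\e>0$ there is $A$, independent of $L$, such that part $\star$ is
carried by $[s_\star-A,\infty)$ and has a fraction at least $1-\e$ of its mass in
$[0,s_\star+A]$. Hence
$$
(1-\e)\,\cC\big(k^B\delta_{s_B+A}+k^s\delta_{s_s+A}\big)\le\cC_L
\le\cC\big(k^B\delta_{(s_B-A)_+}+k^s\delta_{s_s-A}\big).
$$
Both $1/\cC_L$ and $s_s-s_B=\log\psi+O(1)$ tend to infinity, so (\ref{ladder}) yields
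$$
\frac1{\cC_L}\sim s_B+\Big(k^B+\frac1{\log\psi+1/k^s}\Big)^{-1}.
$$
The expression in brackets is equivalent to $k^B+\gamma^s/(\gamma\log\psi)$. To see
this, pass to a subsequence along which $\gamma^B/\gamma$ converges. If the limit is
zero, then $1/k^s$ is bounded and $\gamma^s/\gamma\to1$. If it is positive, both
expressions are equivalent to $k^B$. Dividing by $\gamma$ and using (\ref{gam}) proves
(\ref{formula}).

In case $(a)$ the largest radius tends to zero, so $\Lambda'=0$. In case $(b)$ we have
$\rho/L^2\to\infty$, so the first term of (\ref{formula}), which is $O(L^2)$, is
negligible. If $\beta<\infty$, dominated convergence gives
$\rho\kappa_L\to\Lambda_c((0,1])$, then $\rho/m\to\Lambda_c((0,1])+\beta$, and finally
$\Lambda'=\Lambda_c/(\Lambda_c((0,1])+\beta)$. If $\beta=\infty$, then $m\kappa_L\to0$
and $\Lambda'=0$.

For admissibility when $\psi/L\to0$, take $a_L=R\psi/L$, so that $k_L(a_L)=0$. When
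$\rho/L^2\to\infty$, take $a_L=R/L$, so that $k_L(a_L)=O(1/\rho)=o(\gamma)$.\epf

\pf{Corollary~\ref{power}}
Here $\gamma=\pi^2uL^{-2}\int_1^{L/2}r^{1-\chi}dr$. Under $\theta$, the rescaled radius
has density proportional to $r^{1-\chi}$ on $[1/L,1/2]$. For $\chi<2$ this law
converges to a law on $(0,1/2]$, so (\ref{C}) fails. For $\chi\ge2$, both (\ref{Cplus})
and (\ref{imp}) hold.

If $\chi=2$, then $\mathsf k_L$ has constant density $k=u/\log(L/2)$ on
$[\log2,\log L]$. Solving $\Phi''=k\Phi$ there, with $\Phi'(\log L)=0$, we find
$$
1/\cC_L=\log2+k^{-1/2}\coth\big(\sqrt k\,\log(L/2)\big)\sim\sqrt{(\log L)/u}.
$$
If $\chi>2$, moving all the mass to $\log L$ gives $1/\cC_L\le\log L+1/u$. The density
of $\mathsf k_L$ is $O(e^{-(\chi-2)(\log L-s)})$, so the choice
$\Phi(s)=(1-s/\log L)_+$ gives $\cC_L\le1/\log L+O((\log L)^{-2})$. Thus
$1/\cC_L\sim\log L$. In both cases Theorem~\ref{size} gives the stated value of $m$.
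Finally, $\Lambda_L([\delta,1])=O(mL^{-\chi})\to0$ for each $\delta>0$, so
$\Lambda=\delta_0$.\epf

\appendix
\section{Proofs of the lemmas of Section~\ref{estimates}}\label{app}

If $|y|\le r/2$, then $B(0,r/2)\subset B(0,r)\cap B(y,r)$. Hence
\begin{equation}\label{minor}
q_r\ge\tfrac1{16}\times\mbox{(the uniform density on $B(0,r/2)$)} .
\end{equation}
The ball $B(0,r/2)$ is a Euclidean disc, even when $r$ is wide.

\pf{Lemma~\ref{gap}}
The average of $1-\cos2\pi k\cdot y$ over $B(0,r/2)$ is at least $c\min(1,r^2|k|^2)$.
With (\ref{minor}), this gives the bound on $\phi$. In particular $\phi(k)\ge c\gamma$
for $k\ne0$, and the first displayed inequality follows from Parseval's identity.

The middle expression is the Dirichlet form of $n$ independent lineages. The kernel of
suppressed jumps of coordinate $i$ is symmetric, and its total mass at $\bx$ is
$$
\int d\zeta\int dz\,\prob[i\mbox{ is marked},\,N\ge2]\le K_n(\bx).
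$$
Using $(s-t)^2\le2s^2+2t^2$, its Dirichlet form is at most $2\int K_nf^2$. Summing over
$i$ gives the second inequality.

Finally, $K_2$ is bounded and non-zero, and
$(\int f)^2\int K_2\le2\int K_2f^2+2\|K_2\|_\infty\Var(f)$. So $\|f\|_2^2$ is bounded
by a multiple of $\cE_2(f)$, and $H_2$ is invertible. Then
$m=\int_0^\infty\langle1,e^{-tH_2}1\rangle dt=\langle1,H_2^{-1}1\rangle$, and the same
holds for $H$.\epf

\pf{Lemma~\ref{mix}}
Consider first one lineage. Let $W$ be the planar compound Poisson process which, at
rate $\frac1{16}v\,\zeta(dr,du)$, makes a jump uniform on the disc of radius $r/2$. By
(\ref{minor}), the displacement of the lineage is the sum of the projection of $W$ and
an independent process.

Choose $t_0$ such that $\E|W(t_0)|^2=8$, and note that $t_0\le C/\gamma$. The jumps are
centred and bounded by one, so $\E|W(t_0)|^4\le C$. The Paley--Zygmund inequality gives
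$\prob[|W(t_0)|\ge2]\ge c$.

A convolution of radial non-increasing densities is again radial and non-increasing.
Thus the law of $W(t_0)$ is a mixture of $\delta_0$ and of uniform laws on centred
discs, in which discs of radius at least $2$ have weight at least $c$. A disc of radius
$\varrho\ge2$ contains at least $\pi(\varrho-1)^2$ points of every translate of $\Z^2$,
so its uniform law projects to a density at least $1/4$ on $\T$. The transition kernel
at time $t_0$ therefore dominates $c\,\Leb$. By Doeblin's argument, $n$ independent
lineages $\hat\xi$ have at time $t$ a law within $C_ne^{-c\gamma t}$ of $\Leb$.

Now couple $\xi$ with $\hat\xi$. The total rate of suppressed jumps is
$$
K'_n=\int d\zeta\int dz\,\E[N;N\ge2],\qquad\mbox{so that}\quad2K_n\le K'_n\le nK_n .
$$
Let $\varsigma$ be the time of the first jump of $\hat\xi$ drawn from the suppressed
kernel, and set $\xi=\hat\xi$ before $\varsigma$. At time $\varsigma$, kill $\xi$ with
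probability $K_n/K'_n\ge1/n$, evaluated at $\xi(\varsigma-)$. Otherwise leave it in
place and let it continue with its own dynamics. Then $\xi$ has the correct jump and
killing rates, and $\prob[\varsigma\le t]\le n\,\prob_{\bx}[\tau\le t]$. The lemma
follows.\epf

\pf{Lemma~\ref{polar}}
The bound is trivial for $|x|\le2a$, so let $|x|>2a$. Let $G$ be the Green function of
the torus, with $\Delta G=2\pi(1-\delta_0)$. We choose the additive constant so that
$$
\log(2/|y|)\le G(y)\le\log(2/|y|)+C .
$$
Set $G=0$ at the cemetery state. We bound the generator of $X$ applied to $G$ at a
point $y$ with $|y|>2a$, treating each type of event separately.

Lifted to the plane, $G(y)-\frac\pi2(y_1^2+y_2^2)$ is superharmonic. For narrow $r$,
$q_r$ is the projection of an isotropic law with mean square $r^2$, and so
$q_r*G\le G+V_r/2$. The kernel $2vq_r$ thus contributes at most $uV_r^2$. As $G\ge0$,
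removing the suppressed jumps adds at most $2v^2q_r(y)G(y)$. This vanishes if $r\le a$,
and is otherwise at most $Cu^2V_r\log(1/a)$. For wide $r$, the jump density is at most
$2v/V_r$, so the contribution is at most $2u\int G\le CuV_r^2$. Killing makes a
negative contribution. Altogether,
$$
-HG(y)\le C\gamma+C\log(1/a)\,k_L(a)\qquad\mbox{for }|y|>2a .
$$

This remains true if $G$ is truncated at the level $\log(1/a)+C$, which does not change
it outside $B(0,2a)$. The truncated function is at least $\log(1/a)$ on $B(0,2a)$.
Dynkin's formula, stopped on entering that ball, gives
$$
\log(1/a)\,\prob_x\big[X\mbox{ enters $B(0,2a)$ by time }t\big]
\le G(x)+C\gamma t+Ct\log(1/a)\,k_L(a).
$$
While $X$ is outside the ball, narrow events merge the lineages at rate at most
$k_L(a)$. Adding $t\,k_L(a)$ to the bound completes the proof.\epf

\pf{Lemma~\ref{others}}
By symmetry, the killed process started from $\Leb$ has at time $t$ the density
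$$
S_n(t,\bx)=e^{-tH_n}1(\bx)=\prob_{\bx}[\tau>t].
$$
By consistency, $S_n(t,\bx)\le S_2(t,x_1,x_2)$.

Write $\mathsf e=(z,r,u,y)$ for an event together with the uniform point
$y\in B(z,r)$ to which the marked lineages are sent. Let $\mathsf M$ be the intensity
of such quadruples, and $\mathsf e_\tau$ the one occurring at time $\tau$. For any
measurable $\Psi\ge0$, the compensation formula gives
\begin{align*}
\E_{\Leb}\big[\Psi(\mathsf e_\tau,&\,\xi_3(\tau-),\dots,\xi_n(\tau-));\{1,2\}\subset I\big]\\
&=\int_0^\infty dt\int\mathsf M(d\mathsf e)\int S_n(t,\bx)\,p_1p_2\,
\Psi(\mathsf e,x_3,\dots,x_n)\,d\bx\\
&\le\sup_{\mathsf e}\int\Psi(\mathsf e,x_3,\dots,x_n)\,dx_3\cdots dx_n .
\end{align*}
In the last line we replaced $S_n$ by $S_2$, and used the fact that
$\int dt\int\mathsf M(d\mathsf e)\iint S_2\,p_1p_2\,dx_1dx_2$ is the probability that
two lineages ever merge.

The choice $\Psi=p_3\mathbf 1_{\{v<\delta\}}$ bounds by $\delta$ the probability that
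$\{1,2,3\}\subset I$ and $v<\delta$. The choices
$\Psi=\mathbf 1_{\{|x_3-y|\le\delta\}}$ and $\Psi=\mathbf 1_{\{|x_3-x_4|\le\delta\}}$
each give the bound $\pi\delta^2$. Summing over the possible indices proves $(a)$ and
$(b)$.\epf

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Aldous, D.J. and Brown, M. (1992). Inequalities for rare events in
time-reversible Markov chains I. In \emph{Stochastic Inequalities}, IMS Lecture Notes 22.
\item Barton, N.H., Etheridge, A.M. and V\'eber, A. (2010). A new model for evolution
in a spatial continuum. \emph{Electron. J. Probab.} 15, 162--216.
\item Berestycki, N., Etheridge, A.M. and V\'eber, A. (2013). Large scale behaviour of
the spatial $\Lambda$-Fleming-Viot process. \emph{Ann. Inst. H. Poincar\'e Probab.
Statist.} 49.
\item Cox, J.T. (1989). Coalescing random walks and voter model consensus times on the
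torus in $\Z^d$. \emph{Ann. Probab.} 17.
\item Cox, J.T. and Durrett, R. (2002). The stepping stone model: new formulas expose
old myths. \emph{Ann. Appl. Probab.} 12.
\item Cox, J.T. and Perkins, E.A. (2020). Rescaling the spatial Lambda-Fleming-Viot
process and convergence to super-Brownian motion. \emph{Electron. J. Probab.} 25.
\item Etheridge, A.M. and V\'eber, A. (2012). The spatial $\Lambda$-Fleming-Viot
process on a large torus: genealogies in the presence of recombination. \emph{Ann.
Appl. Probab.} 22, 2165--2209.
\item Greven, A. and den Hollander, F. (2026). Continuum hierarchical Cannings process,
I and II. arXiv:2611.12641 and arXiv:2611.17017.
\item Greven, A., den Hollander, F., Kliem, S. and Klimovsky, A. (2014).
Renormalisation of hierarchically interacting Cannings processes. \emph{ALEA} 11.
\item Heuer, B. and Sturm, A. (2013). On spatial coalescents with multiple mergers in
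two dimensions. \emph{Theor. Popul. Biol.} 87.
\item Kingman, J.F.C. (1982). The coalescent. \emph{Stochastic Process. Appl.} 13.
\item Limic, V. and Sturm, A. (2006). The spatial $\Lambda$-coalescent. \emph{Electron.
J. Probab.} 11, 363--393.
\item Newman, M. (2026). The quenched coalescent for structured diploid populations
with large migrations and uneven offspring distributions. arXiv:2601.21079.
\item Oliveira, R.I. (2013). Mean field conditions for coalescing random walks.
\emph{Ann. Probab.} 41.
\item Pitman, J. (1999). Coalescents with multiple collisions. \emph{Ann. Probab.} 27.
\item Sagitov, S. (1999). The general coalescent with asynchronous mergers of ancestral
lines. \emph{J. Appl. Probab.} 36.
\item Wirtz, J. and Guindon, S. (2021). Rate of coalescence of pairs of lineages in the
spatial $\lambda$-Fleming-Viot process. arXiv:2109.05833.
\item Z\"ahle, I., Cox, J.T. and Durrett, R. (2005). The stepping stone model II:
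genealogies and the infinite sites model. \emph{Ann. Appl. Probab.} 15.
\end{list}}

\end{document}
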